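\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nn}{\nonumber\\}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}

\begin{document}
\title{The Secrecy Capacity of the\\ Exponential-Server Timing Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wiretap timing channel of Dunn, Bloch, and Laneman, in which one stream of packets enters two exponential-server queues. The first, of rate $\mu_y$, leads to the intended receiver and the second, of rate $\mu_z$, to an eavesdropper. Using point-process intensities, we show that the slower queue is a stochastically degraded version of the faster one, through a channel that preserves Poisson traffic in equilibrium. We use this to determine the secrecy capacity, for which only achievable rates were known. It is zero if $\mu_y\le\mu_z$ and equals $\mu_z\log(\mu_y/\mu_z)$ if $\mu_z<\mu_y\le e\mu_z$. We also obtain the rate-equivocation region and a strong converse for all service rates. For $\mu_z<\mu_y\le2\mu_z$, we determine the reliability function under the secrecy constraint at every positive rate below capacity.
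\end{abstract}

\section{Introduction}

The exponential-server timing channel models communication through the timing of packets. Its input is the arrival process of a single-server queue with exponential service times of rate $\mu$, and its output is the departure process. Anantharam and Verd\'u~\cite{AV} introduced the channel and showed that its capacity is $\mu/e$ nats per unit time. Sundaresan and Verd\'u~\cite{SV06} rederived this result from the intensity of the departure process. Ar{\i}kan~\cite{Arikan} found the reliability function at rates above $(\mu/4)\log2$, and Wagner and Anantharam~\cite{WA} found its limit at zero rate.

Less is known when there are two receivers. Dunn, Bloch, and Laneman~\cite{DBL} proposed the wiretap version, in which every packet enters two queues in parallel. The intended receiver observes the departures from a queue of rate $\mu_y$, and an eavesdropper observes the departures from a queue of rate $\mu_z$. They obtained achievable secrecy rates, both with a stochastic encoder and with a deterministic encoder that overloads the eavesdropper's queue. Mukherjee and Ulukus~\cite{MU} obtained achievable rates for covert communication over the same pair of queues. We are not aware of any earlier upper bound on the secrecy capacity other than the point-to-point capacity $\mu_y/e$.

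The difficulty lies in the memory of the queue. The converses for the discrete wiretap channel~\cite{Wyner,CK} and for the Poisson wiretap channel~\cite{LW} rely on the channel being memoryless, whereas the state of a queue depends on its entire past. It is not even evident that the faster queue gives the better channel. Placing a second exponential server after a fast queue, for instance, does not reproduce a slow one.

This paper supplies the missing converse. We show that the secrecy capacity is
\begin{equation}
C_s=\begin{cases}
0, & \mu_y\le\mu_z,\\
\mu_z\log(\mu_y/\mu_z), & \mu_z<\mu_y\le e\mu_z,\\
\mu_y/e, & e\mu_z<\mu_y .
\end{cases}
\label{eq:Cs}
\end{equation}
Achievability of (\ref{eq:Cs}) under weak secrecy is essentially contained in~\cite{DBL}. The converse rests on a decomposition: for every arrival process, a queue of rate $\mu_z\le\mu_y$ is equivalent to a queue of rate $\mu_y$ followed by a queue of rate $\mu_z$ in which a packet that finds the server idle skips service with probability $\mu_z/\mu_y$. Burke's output theorem extends to this second stage. It follows that the faster queue conveys at most $\log(\mu_y/\mu_z)$ more nats per packet than the slower one, up to an additive constant.

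We then obtain the rate-equivocation region, the secrecy capacity at each packet rate, and a strong converse. Our codes have vanishing unnormalized leakage and work for general service distributions, so exponential servers minimize the secrecy capacity among servers with the given means and finite variances. Finally, for $\mu_z<\mu_y\le e\mu_z$ we determine the best error exponent of secure codes at all positive rates above $\mu_z\log(\mu_y/2\mu_z)$. This covers every positive rate when $\mu_y\le2\mu_z$. We do not determine the exponent for the remaining rates and parameters.

\section{Preliminaries}

An \emph{arrival process} is a non-decreasing, right-continuous function $x=(x_t:t\ge0)$ with values in the non-negative integers. Batches are allowed, including at time zero. A \emph{counting process} is an arrival process that starts at zero and has unit jumps. We write $U_0^T$ for the path of $U$ on $[0,T]$, $U_0^\infty$ for the whole path, and $U_{t-}$ for the left limit at $t$. The law on $[0,T]$ of a Poisson process of rate $\lambda$ is denoted by $\Pi_\lambda$. Logarithms are natural, $\log^+=\max(\log,0)$, and $0\log0=0$.

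We use three standard facts about intensities~\cite[Chapters II, III, and VI]{Bremaud}.
\begin{enumerate}[(P1)]
\item (Watanabe's theorem) A counting process with constant intensity $\lambda$ relative to some filtration is a Poisson process of rate $\lambda$.
\item If $U$ has intensity $\Gamma_t\le\mu$, then $U_T-\int_0^T\Gamma_t\,dt$ has mean zero and second moment at most $\mu T$.
\item Suppose that $U$ has bounded predictable intensities $\Gamma$ and $\Gamma'$, relative to its own history, under laws $P$ and $P'$, and that $\Gamma'$ is bounded away from zero. Then on $[0,T]$
\begin{equation*}
\frac{dP}{dP'}=\exp\left(\int_0^T\log\frac{\Gamma_t}{\Gamma'_t}\,dU_t-\int_0^T(\Gamma_t-\Gamma'_t)\,dt\right).
\end{equation*}
\end{enumerate}
We also use the identity
\begin{equation}
I(X;U)=D(P_{U|X}\|Q|P_X)-D(P_U\|Q),
\label{eq:golden}
\end{equation}
which holds for any law $Q$ that makes the first divergence finite.

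\section{Single-Server Queues}

Consider an initially empty first-in first-out queue with i.i.d.\ positive service times $S_1,S_2,\dots$ that are independent of the arrivals. If packet $j$ arrives at time $a_j$, then it departs at time
\begin{equation}
d_j=\max(a_j,d_{j-1})+S_j=\max_{i\le j}\,(a_i+S_i+\dots+S_j),\qquad d_0=0.
\label{eq:lindley}
\end{equation}
Let $U$ be the process that counts the departures. When the service times are exponential with rate $\mu$ and the arrival process is $x$, we denote the law of $U_0^T$ by $W_\mu(\cdot|x)$. By memorylessness, $U$ then has the same law as the solution of
\begin{equation}
dU_t=\ind\{x_{t-}>U_{t-}\}\,dA_t,\qquad U_0=0,
\label{eq:clock}
\end{equation}
where $A$ is a Poisson process of rate $\mu$. In particular, $U$ has intensity $\mu\ind\{x_{t-}>U_{t-}\}$.

For a counting path $u$, let $\chi(x,u)=1$ if $x_{t-}>u_{t-}$ at every jump of $u$ in $(0,T]$, and let $\chi(x,u)=0$ otherwise. Define the busy time $B(x,u)=\int_0^T\ind\{x_t>u_t\}\,dt$. As in~\cite{SV06}, (P3) shows that the density of $W_\mu(\cdot|x)$ with respect to $\Pi_\lambda$ is
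\begin{equation}
\ell_{\mu,\lambda}(x,u)=\chi(x,u)\left(\frac{\mu}{\lambda}\right)^{u_T}\exp\big(\lambda T-\mu B(x,u)\big).
\label{eq:ell}
\end{equation}
By (P2), $\mu\E[B(X,U)]=\E[U_T]\le\mu T$ for every random input $X$. Hence
\begin{equation}
D(W_\mu\|\Pi_\lambda|P_X)=\E[U_T]\log\frac{\mu}{e\lambda}+\lambda T .
\label{eq:div}
\end{equation}

The following lemma is a pathwise form of Burke's theorem~\cite{Burke}.

\begin{Lemma}
\label{le:burke}
Let $0<\nu<\mu$ and $r=\nu/\mu$. Let $X_t=b+N_t$, where $b\ge0$ is an integer and $N$ is a Poisson process of rate $\nu$. Then for every counting path $u$,
\begin{equation*}
\E[\ell_{\mu,\nu}(X,u)]\le\frac{1}{(1-r)r^{b}} .
\end{equation*}
\end{Lemma}
\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

We will also need a modified queue.

\begin{Def}
The \emph{$(\mu,\theta)$ bypass queue} is an initially empty exponential-server queue of rate $\mu$ in which each packet that finds the system empty departs instantly with probability $\theta$, independently of everything else. All other packets are served as usual.
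\end{Def}

\begin{Lemma}
\label{le:bypass}
Let $K$ be the kernel from the input to the output of the $(\mu,\theta)$ bypass queue on $[0,T]$. If $0<\lambda<\mu$, then, as measures,
\begin{equation*}
\Pi_\lambda K\le\frac{1}{1-\lambda/\mu}\,\Pi_\lambda .
\end{equation*}
\end{Lemma}
\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

\section{Channel Model}

The input to the two-receiver timing channel is a random arrival process $X$. It is fed to two queues, whose departure processes are $Y$ and $Z$. Unless stated otherwise, the service times are exponential with rates $\mu_y>0$ and $\mu_z>0$, respectively. We let $M$ denote a message or an auxiliary random variable, and we always assume that $(M,X)$ is independent of the service times.

All of the quantities that we study are determined by the laws of $(M,X,Y)$ and $(M,X,Z)$. The results therefore hold whether or not the two servers are independent, and in the proofs we may couple them as we wish.

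\section{Ordering of the Two Receivers}

The usual orderings of channels~\cite{KM} take the following form here.

\begin{Def}
Fix $T>0$. We say that $Z$ is a \emph{degraded} version of $Y$ if there is a kernel $K$ such that $W_{\mu_z}(\cdot|x)=W_{\mu_y}(\cdot|x)K$ for all $x$. We say that $Y$ is \emph{less noisy} than $Z$ if $I(M;Y_0^T)\ge I(M;Z_0^T)$ for all $(M,X)$, and \emph{more capable} than $Z$ if $I(X;Y_0^T)\ge I(X;Z_0^T)$ for all $X$.
\end{Def}

\begin{Theorem}
\label{th:order}
For the two-receiver timing channel, the statements below are equivalent.
\begin{enumerate}[(I)]
\item $\mu_y\ge\mu_z$.
\item $Z$ is a degraded version of $Y$.
\item $Y$ is less noisy than $Z$.
\item $Y$ is more capable than $Z$.
\end{enumerate}
When they hold, $K$ can be taken to be the $(\mu_z,\mu_z/\mu_y)$ bypass queue.
\end{Theorem}
\begin{IEEEproof}
Assume (I) and fix $x$. Let $Y$ solve (\ref{eq:clock}) with a Poisson process $A$ of rate $\mu_y$. Mark each point of $A$ independently with probability $\mu_z/\mu_y$, and let $A'$ count the marked points. Let $N$ be an independent Poisson process of rate $\mu_z$. Relative to the filtration generated by $(A,A',N)$, both $A'$ and $N$ have intensity $\mu_z$. Define $Z$ by $Z_0=0$ and
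\begin{equation}
dZ_t=\ind\{Y_{t-}=Z_{t-}\}\ind\{x_{t-}>Y_{t-}\}\,dA'_t+\ind\{Y_{t-}>Z_{t-}\}\,dN_t .
\label{eq:Z}
\end{equation}
Given $Y$, the marks on the points of $Y$ are i.i.d.\ and independent of $N$. Thus $Z$ is the output of the $(\mu_z,\mu_z/\mu_y)$ bypass queue with input $Y$, and $Z_t\le Y_t\le x_t$ for all $t$.

Now define
\begin{equation*}
d\tilde A_t=\ind\{Y_{t-}=Z_{t-}\}\,dA'_t+\ind\{Y_{t-}>Z_{t-}\}\,dN_t .
\end{equation*}
The two indicators are predictable and sum to one. So $\tilde A$ has intensity $\mu_z$, and by (P1) it is a Poisson process. If $Y_{t-}=Z_{t-}$, then $x_{t-}>Y_{t-}$ is equivalent to $x_{t-}>Z_{t-}$. If $Y_{t-}>Z_{t-}$, then $x_{t-}>Z_{t-}$ holds automatically. Hence (\ref{eq:Z}) can be written as
\begin{equation*}
dZ_t=\ind\{x_{t-}>Z_{t-}\}\,d\tilde A_t ,
\end{equation*}
which is (\ref{eq:clock}) with rate $\mu_z$. This proves (II).

The data processing inequality shows that (II) implies (III), and taking $M=X$ shows that (III) implies (IV). To see that (IV) implies (I), let $X$ consist of one packet at time zero with probability $1/2$, and of no packets otherwise. For a queue of rate $\mu$,
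\begin{equation*}
I(X;U_0^T)=I(X;U_T)=h(p/2)-h(p)/2,\qquad p=1-e^{-\mu T},
\end{equation*}
where $h$ is the binary entropy function. The derivative in $p$ is $\frac12\log\frac{2-p}{1-p}>0$, so this mutual information is strictly increasing in $\mu$.
\end{IEEEproof}

For a single packet, the decomposition reduces to a known identity: an exponential random variable is the sum of an exponential of smaller mean and an independent variable that is either zero or exponential~\cite{GL,Verdu}.

We next bound the advantage of the faster receiver. The argument uses the principle that a system which preserves Poisson traffic cannot decrease entropy. For ordinary queues this principle was studied by Prabhakar and Gallager~\cite{PG}.

\begin{Theorem}
\label{th:info}
For any $(M,X)$, let $\nu=\E[Y_T]/T\in[0,\mu_y]$. Then
\begin{align}
I(M;Y_0^T)&\le T\nu\log\frac{\mu_y}{\nu},\label{eq:I1}\\
I(M;Y_0^T)-I(M;Z_0^T)&\le T\nu\log^+\frac{\mu_y}{\mu_z}+\log\frac{e}{e-1}.\label{eq:I2}
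\end{align}
\end{Theorem}
\begin{IEEEproof}
Inequality (\ref{eq:I1}) is the point-to-point bound of~\cite{AV,SV06}. It is trivial if $\nu=0$, and otherwise it follows from (\ref{eq:golden}) and (\ref{eq:div}) with $\lambda=\nu$.

If $\mu_y\le\mu_z$, then the left side of (\ref{eq:I2}) is at most zero, by Theorem~\ref{th:order} with the receivers exchanged. Suppose that $\mu_y>\mu_z$, and generate $Z$ from $Y$ through the bypass kernel $K$. Let $\lambda=\mu_z/e$. Omitting the time indices,
\begin{align*}
I(M;Y)-I(M;Z)
&\stackrel{(a)}{=}I(M;Y|Z)\le I(X;Y|Z)=I(X;Y)-I(X;Z)\\
&\stackrel{(b)}{=}\E[Y_T]\log\frac{\mu_y}{\mu_z}+D(P_Z\|\Pi_\lambda)-D(P_Y\|\Pi_\lambda)\\
&\stackrel{(c)}{\le}\E[Y_T]\log\frac{\mu_y}{\mu_z}+D(P_Z\|\Pi_\lambda)-D(P_Z\|\Pi_\lambda K)\\
&\stackrel{(d)}{\le}\E[Y_T]\log\frac{\mu_y}{\mu_z}+\log\frac{e}{e-1}.
\end{align*}
Line (a) uses the Markov chain $M\to X\to Y\to Z$,\\
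(b) uses (\ref{eq:golden}) and (\ref{eq:div}), in which the coefficient of $\E[Z_T]$ vanishes for this $\lambda$,\\
(c) is the data processing inequality for $P_Z=P_YK$, and\\
(d) is Lemma~\ref{le:bypass}.\\
All of the terms are finite by (\ref{eq:div}).
\end{IEEEproof}

\section{Wiretap Timing Channel}

\subsection{Encoding and Decoding}

An \emph{$(L,T)$ code} consists of a stochastic encoder and a decoder. The encoder maps a message $M$, uniform on $\{1,\dots,L\}$, to an arrival process $X$. The decoder maps $Y_0^T$ to an estimate $\hat M$, and the probability of error is $P_e=P(\hat M\ne M)$. The eavesdropper observes the whole of $Z_0^\infty$.

\begin{Def}
A pair $(R,R_e)$ with $0\le R_e\le R$ is \emph{achievable} if, for every $\epsilon>0$ and all large $T$, some $(L,T)$ code satisfies
\begin{equation}
\frac{\log L}{T}\ge R-\epsilon,\qquad P_e\le\epsilon,\qquad \frac{H(M|Z_0^\infty)}{T}\ge R_e-\epsilon .
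\label{eq:ach}
\end{equation}
The \emph{secrecy capacity} is the largest $R$ for which this holds with the last condition replaced by $I(M;Z_0^\infty)\le\epsilon T$.
\end{Def}

\begin{Theorem}[Rate-equivocation region and secrecy capacity]
\label{th:cap}
A pair $(R,R_e)$ with $0\le R_e\le R$ is achievable if and only if, for some $\nu\in[0,\mu_y]$,
\begin{equation}
R\le\nu\log\frac{\mu_y}{\nu},\qquad R_e\le\nu\log^+\frac{\mu_y}{\mu_z}.
\label{eq:region}
\end{equation}
The secrecy capacity is $C_s$, as given in (\ref{eq:Cs}).

Moreover, every positive rate below $C_s$ is achieved by deterministic encoders for which $I(M;Z_0^\infty)\to0$ uniformly over all distributions of $M$. This last statement remains true for arbitrary positive service times with means $1/\mu_y$ and $1/\mu_z$ and finite variances.
\end{Theorem}

\subsection{Achievability}

We follow~\cite{DBL} in keeping the eavesdropper's server busy. Fix a packet rate $0<\nu<\mu_y$ and let $b=\lceil T^{3/4}\rceil$. Let $n$ be an integer with $n\ge\nu T+2b$ and $n=\nu T+o(T)$. All codewords will lie in the set
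\begin{equation*}
\mathcal X_\nu=\big\{x:\ |x_t-b-\nu t|\le b/2\ \text{ for } t<T,\quad x_t=n\ \text{ for } t\ge T\big\}.
\end{equation*}

\begin{Lemma}
\label{le:regular}
Let $U$ be the output of a queue whose service times have mean $1/\mu$ and finite variance.
\begin{enumerate}
\item If $\mu\ge\nu$, then, uniformly over inputs $x\in\mathcal X_\nu$,
\begin{equation*}
\E|U_T-\nu T|=o(T),\qquad \E\big[(B(x,U)-\nu T/\mu)^+\big]=o(T),\qquad \E[d_n]\le T+o(T).
\end{equation*}
\item If $\mu\le\nu$, then there is a $c>0$ such that, for all large $T$,
\begin{equation*}
I(M;U_0^\infty)\le e^{-c\sqrt T}\log L
\end{equation*}
whenever $M$ takes at most $L$ values and $X$ takes values in $\mathcal X_\nu$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

\subsubsection{Codebook and Decoder}
We draw $L$ codewords independently. Each equals $b+N_t$ for $t<T$ and $n$ for $t\ge T$, where $N$ is a Poisson process of rate $\nu$ conditioned on $\sup_{t<T}|N_t-\nu t|\le b/2$. By Doob's inequality this event has probability at least $1-4\nu T/b^2$, which exceeds $1/2$ for large $T$.

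We use the decoder of~\cite{SV00}. Among the codewords $x$ with $\chi(x,Y)=1$, it selects one with the least busy time $B(x,Y)$.

\subsubsection{Probability of Error}
Suppose that $x$ is sent and $y$ is received, so that $\chi(x,y)=1$. Fix any $\mu>\nu$. Another codeword $X'$ can be selected only if $\ell_{\mu,\nu}(X',y)\ge\ell_{\mu,\nu}(x,y)$. The left side depends on $X'$ only before time $T$, and the conditioning at most doubles its mean. Since $b=o(T)$, Lemma~\ref{le:burke} gives $\E[\ell_{\mu,\nu}(X',y)]\le e^{o(T)}$ uniformly in $y$. Markov's inequality and the union bound yield
\begin{equation}
\E_{\mathcal C}[P_e]\le\E\left[\min\left\{1,\frac{e^{o(T)}L}{\ell_{\mu,\nu}(X,Y)}\right\}\right],
\label{eq:rc}
\end{equation}
where $\E_{\mathcal C}$ is the average over codebooks. This bound holds for any service distribution.

Take $\mu=\mu_y$. By (\ref{eq:ell}),
\begin{equation*}
\log\ell_{\mu_y,\nu}(X,Y)=Y_T\log\frac{\mu_y}{\nu}+\nu T-\mu_yB(X,Y).
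\end{equation*}
For each $\eta>0$, the first part of Lemma~\ref{le:regular} shows that this exceeds $T(\nu\log(\mu_y/\nu)-\eta)$ with probability tending to one. Hence there are codebooks in $\mathcal X_\nu$ with $P_e\to0$ at every rate below $\nu\log(\mu_y/\nu)$.

\subsubsection{Equivocation}
If $\mu_y\le\mu_z$, then (\ref{eq:region}) requires $R_e=0$, and the choice $\nu=\mu_y/e$ achieves the whole region. Assume from now on that $\mu_y>\mu_z$.

First take $\nu=\max(\mu_z,\mu_y/e)$, so that $\nu\log(\mu_y/\nu)=C_s$. The second part of Lemma~\ref{le:regular} gives $I(M;Z_0^\infty)\to0$ for every codebook in $\mathcal X_\nu$ and every distribution of $M$. We have not used that the service times are exponential, so this proves the last two assertions of the theorem. It also covers every pair with $R\le C_s$.

Now let $(R,R_e)$ satisfy (\ref{eq:region}) for some $\nu$, with $R>C_s$. Since $C_s$ is the maximum of $s\log(\mu_y/s)$ over $s\ge\mu_z$, we have $\nu<\mu_z$. By continuity, there is a $\nu'\in[\nu,\mu_z)$ with $\nu'\log(\mu_y/\nu')=R$. We use a reliable codebook in $\mathcal X_{\nu'}$ of rate $R-\epsilon/2$. Then
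\begin{align*}
I(M;Z_0^\infty)&\stackrel{(a)}{=}I(M;Z_0^T)
\stackrel{(b)}{\le}\E[Z_T]\log\frac{\mu_z}{e\nu'}+\nu'T
\stackrel{(c)}{=}T\nu'\log\frac{\mu_z}{\nu'}+o(T).
\end{align*}
Step (a) holds because all codewords equal $n$ from time $T$ on, so that the evolution of $Z$ after time $T$ depends on the past only through $Z_T$,\\
(b) follows from (\ref{eq:golden}) and (\ref{eq:div}), and\\
(c) follows from the first part of Lemma~\ref{le:regular}.

Therefore $H(M|Z_0^\infty)/T\ge\nu'\log(\mu_y/\mu_z)-\epsilon\ge R_e-\epsilon$ for large $T$.

\subsection{Converse}

Consider a code satisfying (\ref{eq:ach}), and let $\nu=\E[Y_T]/T$. Fano's inequality gives $H(M|Y_0^T)\le\log2+\epsilon\log L$. By (\ref{eq:I1}),
\begin{equation*}
(1-\epsilon)\log L\le T\nu\log\frac{\mu_y}{\nu}+\log2 ,
\end{equation*}
and in particular $\log L=O(T)$. By (\ref{eq:I2}),
\begin{align*}
H(M|Z_0^\infty)\le H(M|Z_0^T)&=I(M;Y_0^T)-I(M;Z_0^T)+H(M|Y_0^T)\\
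&\le T\nu\log^+\frac{\mu_y}{\mu_z}+\log\frac{2e}{e-1}+\epsilon\log L .
\end{align*}
Letting $\epsilon\to0$ and $T\to\infty$ along a subsequence on which $\nu$ converges proves (\ref{eq:region}).

If $R$ is an achievable secrecy rate, then the pair $(R,R)$ is achievable. Thus $R\le g(\nu)$ for some $\nu\in[0,\mu_y]$, where
\begin{equation*}
g(\nu)=\nu\log^+\frac{\mu_y}{\max(\nu,\mu_z)} .
\end{equation*}
The maximum of $g$ is $C_s$, which completes the proof of Theorem~\ref{th:cap}.

\subsection{Codes with a Fixed Number of Packets}

The codes of~\cite{AV} have no hard deadline. A code of \emph{output rate} $\lambda$ sends exactly $n$ packets, and the decoder observes all $n$ departures. The last departure from the intended receiver's queue must occur at mean time at most $n/\lambda$, and the rate of the code is $(\lambda/n)\log L$. A secrecy rate is achievable in this sense if it is approached, as $n\to\infty$, by codes with $P_e\to0$ and $I(M;Z_0^\infty)/n\to0$.

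\begin{Theorem}
For $0<\lambda<\mu_y$, the secrecy capacity at output rate $\lambda$ is $g(\lambda)$. Its maximum over $\lambda$ is again $C_s$.
\end{Theorem}
\begin{IEEEproof}
For achievability we may assume that $\mu_z<\mu_y$. Choose $\nu$ with $\max(\lambda,\mu_z)<\nu<\mu_y$, and define $T$ by $\nu T=n-n^{4/5}$. For large $n$, the codes constructed above have $n$ packets, and by Lemma~\ref{le:regular} they satisfy $\E[d_n]\le n/\nu+o(n)\le n/\lambda$. They are reliable and secure with $(\log L)/n$ arbitrarily close to $\log(\mu_y/\nu)$. Now let $\nu$ decrease to $\max(\lambda,\mu_z)$.

For the converse, note that $Y_T\le n$ for every $T$. Letting $T\to\infty$ in (\ref{eq:I2}) gives
\begin{equation*}
I(M;Y_0^\infty)-I(M;Z_0^\infty)\le n\log^+\frac{\mu_y}{\mu_z}+\log\frac{e}{e-1}.
\end{equation*}
As in~\cite{AV}, the $n$ interdeparture times have differential entropy at most $n\log(e/\lambda)$, and their conditional differential entropy given $X$ is $n\log(e/\mu_y)$. So $I(M;Y_0^\infty)\le n\log(\mu_y/\lambda)$. Combining the two bounds with Fano's inequality shows that the rate is at most $g(\lambda)$.
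\end{IEEEproof}

\section{Strong Converse and Reliability Function}

Both results of this section follow from one bound on the probability of correct decoding. Its proof adapts the hypothesis-testing argument of Hayashi, Tyagi, and Watanabe~\cite{HTW} for degraded memoryless wiretap channels. For a given code, define the information density
\begin{equation*}
\imath=\log\big(L\,P(M|Z_0^T)\big),
\end{equation*}
where $P(M|Z_0^T)$ is the posterior probability of the transmitted message.

\begin{Lemma}
\label{le:oneshot}
Suppose that $\mu_z<\mu'\le\mu_y\le e\mu_z$, and let $k=\lceil\mu_zT\rceil$. Let $\tilde P$ be the law obtained by giving the first $k$ service times of the intended receiver's queue rate $\mu'$ instead of $\mu_y$. Then for every $(L,T)$ code and every $\gamma>0$,
\begin{equation}
\tilde P(\hat M=M)\le P(\imath>\gamma)+\frac{5\mu_yT}{\gamma^2}+\frac{3e^{2\gamma}}{L}\left(\frac{\mu'}{\mu_z}\right)^{k}.
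\label{eq:oneshot}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

Let $\delta$ be the total variation distance between the law of $(M,Z_0^T)$ and the product of its marginals.

\begin{Theorem}[Strong converse]
For all $\mu_y,\mu_z,\eta>0$ there is a constant $c$ such that every $(L,T)$ code with $T\ge1$ and $P_e+\delta\le1-\eta$ satisfies
\begin{equation*}
\log L\le C_sT+c\sqrt T .
\end{equation*}
\end{Theorem}
\begin{IEEEproof}
If $\mu_y\le\mu_z$, then by Theorem~\ref{th:order} the eavesdropper can simulate $Y_0^T$ and apply the decoder. Hence $1-P_e\le\delta+1/L$, so that $L\le1/\eta$.

In the other cases let $\gamma=c'\sqrt T$, with $c'$ large enough that $e^{-\gamma}+5\mu_yT/\gamma^2\le\eta/2$ for all $T\ge1$.

Suppose that $\mu_z<\mu_y\le e\mu_z$. Under the product of the marginals, $e^{\imath}$ has mean one, so $P(\imath>\gamma)\le\delta+e^{-\gamma}$. Lemma~\ref{le:oneshot} with $\mu'=\mu_y$ gives
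\begin{equation*}
\log L\le(\mu_zT+1)\log\frac{\mu_y}{\mu_z}+2\gamma+\log\frac6\eta .
\end{equation*}

Finally, suppose that $\mu_y>e\mu_z$, and let $\lambda=\mu_y/e$. Then $\log\ell_{\mu_y,\lambda}(X,Y)=\lambda T+Y_T-\mu_yB(X,Y)$, which by (P2) exceeds $\lambda T+\gamma$ with probability at most $\mu_yT/\gamma^2$. If $Y_0^T$ were drawn from $\Pi_\lambda$ independently of $(M,X)$, the decoder would be correct with probability $1/L$. Therefore $1-P_e\le\mu_yT/\gamma^2+e^{\lambda T+\gamma}/L$, and $\log L\le\lambda T+\gamma+\log(2/\eta)$.
\end{IEEEproof}

\begin{Def}
The \emph{secure reliability function} $E_s(R)$ is the supremum of $\limsup_{T\to\infty}-\frac1T\log P_e$ over all families of $(L,T)$ codes with $\liminf_{T\to\infty}\frac1T\log L\ge R$ and $I(M;Z_0^\infty)/T\to0$.
\end{Def}

\begin{Theorem}[Reliability function]
\label{th:rel}
Suppose that $\mu_z<\mu_y\le e\mu_z$. If $0<R<C_s$ and $R\ge\mu_z\log\frac{\mu_y}{2\mu_z}$, then
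\begin{equation*}
E_s(R)=\mu_z\big(e^{\Delta}-1-\Delta\big),\qquad\text{where }\ \Delta=\frac{C_s-R}{\mu_z}.
\end{equation*}
In particular, if $\mu_z<\mu_y\le2\mu_z$, then this formula holds for all $0<R<C_s$. The exponent is attained by deterministic encoders with $I(M;Z_0^\infty)\to0$.
\end{Theorem}

As $R\to0$, the formula tends to $\mu_y-\mu_z-\mu_z\log(\mu_y/\mu_z)$. This is the exponent of the probability that a continuously busy server of rate $\mu_y$ runs as slowly as the eavesdropper's.

\subsection{Achievability}

We use the random codebook in $\mathcal X_\nu$ with $\nu=\mu_z$ and $L=\lceil e^{RT}\rceil$. Its leakage vanishes by Lemma~\ref{le:regular}. Let
\begin{equation*}
\mu=\nu e^{R/\nu},\qquad \rho=\frac{\mu_y}{\mu}-1=e^\Delta-1 .
\end{equation*}
The assumptions on $R$ give $\mu>\nu$ and $0<\rho\le1$. Following Gallager~\cite{Gallager}, we apply $\min(1,a)\le a^\rho$ in (\ref{eq:rc}) to get
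\begin{equation}
\E_{\mathcal C}[P_e]\le e^{\rho RT+o(T)}\,\E\big[\ell_{\mu,\nu}(X,Y)^{-\rho}\big].
\label{eq:gal}
\end{equation}
By (\ref{eq:ell}), the density of $W_{\mu_y}(\cdot|x)$ with respect to $W_\mu(\cdot|x)$ is $(1+\rho)^{y_T}e^{-\rho\mu B(x,y)}$. Multiplying it by $\ell_{\mu,\nu}(x,y)^{-\rho}$ cancels the busy time, so
\begin{equation}
\E\big[\ell_{\mu,\nu}(X,Y)^{-\rho}\,\big|\,X=x\big]=e^{-\rho\nu T}\int\beta^{\,y_T}\,W_\mu(dy|x),\qquad \beta=(1+\rho)e^{-\rho R/\nu}.
\label{eq:cancel}
\end{equation}
Since $\mu_y\le e\mu_z$, we have $R/\nu\le1-\Delta$. Therefore
\begin{equation*}
\log\beta=\Delta-\rho R/\nu\ge(1+\rho)\log(1+\rho)-\rho\ge0 .
\end{equation*}
As $y_T\le n=\nu T+o(T)$, the integral in (\ref{eq:cancel}) is at most $\beta^n$. Substituting into (\ref{eq:gal}) gives
\begin{equation*}
\E_{\mathcal C}[P_e]\le\exp\big(-\nu T(\rho-\Delta)+o(T)\big),
\end{equation*}
which is the claimed exponent.

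\subsection{Converse}

We use Haroutunian's change-of-channel argument~\cite{Har}. Consider any family of codes admitted in the definition of $E_s(R)$. Fix $\mu'$ and $\eta$ with
\begin{equation*}
\mu_z<\mu'<\mu_ze^{R/\mu_z},\qquad 0<2\eta<R-\mu_z\log\frac{\mu'}{\mu_z},
\end{equation*}
and take $\gamma=\eta T$ in Lemma~\ref{le:oneshot}. The negative part of $\imath$ has mean at most $\E[e^{-\imath}]\le1$, so
\begin{equation*}
P(\imath>\gamma)\le\frac{I(M;Z_0^T)+1}{\eta T}\to0 .
\end{equation*}
The other two terms in (\ref{eq:oneshot}) also vanish. Hence $\tilde P(\hat M\ne M)\to1$.

Regard $\tilde P$ and $P$ as laws of $(M,X)$ and the intended receiver's service times. They differ only in $k$ independent exponential variables. Applying the data processing inequality to the error event,
\begin{equation*}
k\left(\frac{\mu_y}{\mu'}-1-\log\frac{\mu_y}{\mu'}\right)=D(\tilde P\|P)\ge\tilde P(\hat M\ne M)\log\frac1{P_e}-\log2 .
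\end{equation*}
Divide by $T$, let $T\to\infty$, and then let $\mu'$ increase to $\mu_ze^{R/\mu_z}$. Since $k/T\to\mu_z$ and $\mu_y/\mu'\to e^\Delta$, this completes the proof of Theorem~\ref{th:rel}.

\appendix[Proofs of Lemmas]

\begin{IEEEproof}[Proof of Lemma \ref{le:burke}]
We follow the filtering proof of Burke's theorem~\cite{Bremaud}, without normalizing the filter. Replace $b$ by a random variable $X_0$, independent of $N$, with $P(X_0=j)=\pi_j=(1-r)r^j$. Fix $u$, let $\ell_t$ denote $\ell_{\mu,\nu}(X,u)$ computed with horizon $t$, and define
\begin{equation*}
\sigma_t(j)=\E\big[\ell_t\,\ind\{X_t-u_t=j\}\big],\qquad j\ge0 .
\end{equation*}
Then $\sigma_0=\pi$. Also $\E[\ell_t]=\sum_j\sigma_t(j)$, because $\ell_t\ne0$ implies $X_t\ge u_t$.

Between jumps of $u$, the difference $X_t-u_t$ increases by one at rate $\nu$, while $\ell_t$ grows at the relative rate $\nu-\mu\ind\{X_t>u_t\}$. Thus
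\begin{equation*}
\frac{d}{dt}\sigma_t(0)=0,\qquad \frac{d}{dt}\sigma_t(j)=\nu\sigma_t(j-1)-\mu\sigma_t(j)\quad(j\ge1).
\end{equation*}
This system is triangular, so its solution is unique, and $\pi$ is a fixed point of it. At a jump time $t$ of $u$, the process $N$ almost surely does not jump, and so $\sigma_t(j)=(\mu/\nu)\sigma_{t-}(j+1)$. This map also fixes $\pi$. Hence $\sigma_T=\pi$ and $\E[\ell_T]=1$. It follows that $\E[\ell_T|X_0=b]\le1/\pi_b$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{le:bypass}]
We extend the time-reversal proof of Burke's theorem~\cite{Kelly}. Let $r=\lambda/\mu$. With Poisson input, the number of packets in the system is a birth-death process. Its birth rate is $(1-\theta)\lambda$ in state zero and $\lambda$ in the other states, and its death rate is $\mu$. Its stationary law is given by $\pi_j=\pi_0(1-\theta)r^j$ for $j\ge1$, where
\begin{equation*}
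\pi_0=\left(1+\frac{(1-\theta)r}{1-r}\right)^{-1}\ge1-r .
\end{equation*}
Given the path of this process, the instants at which a packet bypasses the server form a Poisson process of rate $\theta\lambda$ on the set of times when the system is empty.

Suppose that the initial state is drawn from $\pi$. A stationary birth-death process is reversible, so the joint law of the path and the bypass instants is invariant under reversal of $[0,T]$. The arrivals are the births together with the bypass instants, and the departures are the deaths together with the bypass instants. Reversal exchanges these two sets. The arrivals have law $\Pi_\lambda$, which is invariant under reversal, so the departures have law $\Pi_\lambda$ as well.

With probability $\pi_0$ the system starts empty, and conditioned on this event the departures have law $\Pi_\lambda K$. Therefore $\pi_0\,\Pi_\lambda K\le\Pi_\lambda$.
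\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{le:regular}]
Write $\Sigma_j=S_1+\dots+S_j$.

For the first part, let $V=\max_{j\le n}|\Sigma_j-j/\mu|$. Doob's inequality gives $\E[V]=O(\sqrt T)$. For $x\in\mathcal X_\nu$ and $i\le n$ we have $a_i\le i/\nu$. Indeed, if $i/\nu<T$ then $x_{i/\nu}\ge i$, and otherwise $a_i\le T\le i/\nu$. Since $\mu\ge\nu$, (\ref{eq:lindley}) gives
\begin{equation*}
d_j\le\max_{i\le j}\left(\frac i\nu+\frac{j-i+1}{\mu}\right)+2V\le\frac{j+1}{\nu}+2V,\qquad j\le n .
\end{equation*}
Consequently $\nu(T-2V)-2\le U_T\le n$ and $d_n\le(n+1)/\nu+2V$. Also $B(x,U)\le\Sigma_n\le n/\mu+V$. The three claims follow because $n=\nu T+o(T)$.

For the second part, let $G$ be the event that $\mu\Sigma_j>j-b/2$ for all $j\le n$. We claim that on $G$ we have $d_j=\Sigma_j$ for all $j\le n$ and all $x\in\mathcal X_\nu$. This is true for $j=1$, since $x_0\ge b/2>0$. Suppose that it is true for some $j<n$. If $d_j\ge T$, then $x_{d_j}=n>j$. If $d_j<T$, then
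\begin{equation*}
x_{d_j}\ge b/2+\nu d_j\ge b/2+\mu\Sigma_j>j .
\end{equation*}
In both cases $a_{j+1}\le d_j$, so $d_{j+1}=\Sigma_{j+1}$.

Thus on $G$ the output is a function of the service times alone. The service times, and hence $G$, are independent of $M$. Therefore
\begin{equation*}
I(M;U_0^\infty)\le I(M;U_0^\infty|\ind_G)\le P(G^c)\log L .
\end{equation*}
Let $v=\mu^2\E[S_1^2]$. For $s\ge0$ we have $\E[e^{-s\mu S_1}]\le1-s+s^2v/2\le e^{-s+s^2v/2}$. The Chernoff bound and the union bound then give $P(G^c)\le n\exp(-b^2/(8nv))$. Since $b^2\ge T^{3/2}$ and $n=O(T)$, this is at most $e^{-c\sqrt T}$ for some $c>0$ and all large $T$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{le:oneshot}]
Let $\alpha=(\mu'/\mu_z)^k$. We treat the events $Y_T<k$ and $Y_T\ge k$ separately.

The event $\{\hat M=M,\ Y_T<k\}$ is determined by $(M,X)$ and the first $k$ service times. Its probability is therefore unchanged if all of the service times have rate $\mu'$. Call the resulting law $P'$, and under $P'$ generate $Z$ from $Y$ through the $(\mu_z,\mu_z/\mu')$ bypass kernel $K$. By Theorem~\ref{th:order}, $(M,X,Z_0^T)$ has the same law under $P'$ as under $P$.

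Let $\lambda=\mu_z/e$, $f_y=\ell_{\mu',\lambda}$, and $f_z=\ell_{\mu_z,\lambda}$. By (\ref{eq:ell}), almost surely
\begin{equation*}
\log\frac{f_y(X,Y)}{f_z(X,Z)}=Y_T\log\frac{\mu'}{\mu_z}+\big(Y_T-\mu'B(X,Y)\big)-\big(Z_T-\mu_zB(X,Z)\big).
\end{equation*}
By (P2), the difference of the two terms in parentheses has second moment at most $4\mu_yT$. Hence
\begin{equation}
P'\big(Y_T<k,\ f_y(X,Y)>\alpha e^\gamma f_z(X,Z)\big)\le\frac{4\mu_yT}{\gamma^2}.
\label{eq:a1}
\end{equation}

Choose a reverse kernel $\bar K$ with $\Pi_\lambda(dy)K(dz|y)=(\Pi_\lambda K)(dz)\bar K(dy|z)$. On the set where $f_y(x,y)\le\alpha e^\gamma f_z(x,z)$,
\begin{align*}
P'(dm,dx,dy,dz)&=P(dm,dx)\,f_y(x,y)\,(\Pi_\lambda K)(dz)\,\bar K(dy|z)\\
&\stackrel{(a)}{\le}2\alpha e^\gamma\,P(dm,dx)\,f_z(x,z)\,\Pi_\lambda(dz)\,\bar K(dy|z)\\
&=2\alpha e^\gamma\,P(dm,dx,dz)\,\bar K(dy|z),
\end{align*}
where (a) uses Lemma~\ref{le:bypass} and $e/(e-1)<2$. Under the law $P(dm,dx,dz)\bar K(dy|z)$, the estimate $\hat M$ is conditionally independent of $M$ given $Z_0^T$. The event $\{\hat M=M,\ \imath\le\gamma\}$ requires $M$ to equal a guess whose posterior probability is at most $e^\gamma/L$. Under this law it therefore has probability at most $e^\gamma/L$. Together with (\ref{eq:a1}), this gives
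\begin{equation}
\tilde P(\hat M=M,\ Y_T<k)\le P(\imath>\gamma)+\frac{4\mu_yT}{\gamma^2}+\frac{2\alpha e^{2\gamma}}{L}.
\label{eq:a2}
\end{equation}

We turn to the event $Y_T\ge k$. Under $\tilde P$ and given $X$, the process $Y$ has intensity
\begin{equation*}
\Gamma_t=\big(\mu'\ind\{Y_{t-}<k\}+\mu_y\ind\{Y_{t-}\ge k\}\big)\ind\{X_{t-}>Y_{t-}\}.
\end{equation*}
Let $Q$ be the law of a counting process with intensity
\begin{equation*}
\Gamma'_t=\mu_z\ind\{Y_{t-}<k\}+\frac{\mu_y}{e}\ind\{Y_{t-}\ge k\}.
\end{equation*}
Because $\mu_y\le e\mu_z$, we have $\int_0^T\Gamma'_t\,dt\le\mu_zT\le k$. On the event $Y_T\ge k$, (P3) gives
\begin{align*}
\log\frac{d\tilde P_{Y|X}}{dQ}&=\log\alpha+(Y_T-k)-\int_0^T\Gamma_t\,dt+\int_0^T\Gamma'_t\,dt\\
&\le\log\alpha+Y_T-\int_0^T\Gamma_t\,dt .
\end{align*}
By (P2), the right side exceeds $\log\alpha+\gamma$ with probability at most $\mu_yT/\gamma^2$. If $Y_0^T$ were drawn from $Q$ independently of $(M,X)$, the decoder would be correct with probability $1/L$. Therefore
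\begin{equation}
\tilde P(\hat M=M,\ Y_T\ge k)\le\frac{\mu_yT}{\gamma^2}+\frac{\alpha e^\gamma}{L}.
\label{eq:a3}
\end{equation}
Adding (\ref{eq:a2}) and (\ref{eq:a3}) proves the lemma.
\end{IEEEproof}

\end{document}
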